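\documentclass[12pt]{amsart}
\usepackage{latexsym,amsfonts,amssymb,amsmath}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\title{Type I dilations of multiparameter $E_0$-semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every spatial $E_0$-semigroup over a closed convex cone of dimension $d\geq 2$ is a compression of a type I $E_0$-semigroup. The dilation can be chosen so that its product system is generated by two units and its index exceeds the given index by $d+1$. As a consequence, there are uncountably many type I $E_0$-semigroups of finite index whose restriction to every ray is of type II. We also answer two questions of Sarkar and Sundar on the type I part of a product system.
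\end{abstract}

\noindent {\bf AMS Classification No. :} {Primary 46L55; Secondary 46L99.}\\
{\textbf{Keywords :}} $E_0$-semigroups, Product systems, Type I, Index, Dilations.

\section{Introduction}

The theory of one parameter $E_0$-semigroups begins with a classification theorem. Arveson (\cite{Arv_Fock}, \cite{Arveson}) proved that an $E_0$-semigroup of type I, i.e. one whose product system is generated by its units, is cocycle conjugate to a CCR flow and is determined by its index. Powers (\cite{Powers}), Tsirelson (\cite{Tsirelson}) and Liebscher (\cite{Liebscher}) later showed that the remaining spatial $E_0$-semigroups, those of type II, form an enormous class. This complexity never enters the type I theory, because a subsystem of a type I product system is again of type I.

Now let $P$ be a pointed, spanning, closed convex cone in $\bbr^d$ with $d\geq 2$. The first CCR flows over $P$ to be analysed (\cite{Anbu}, \cite{Anbu_Sundar}) have essentially one unit. Sarkar and Sundar (\cite{SS}) defined the index of an $E_0$-semigroup over $P$, and called it \emph{type I} if no proper subsystem of its product system contains all the units. They constructed uncountably many type I CCR flows of index one and, in \cite{SS2}, a continuum of prime CCR flows of each index. Namitha and Sundar (\cite{NS}) classified the type I CAR flows that come from isometric representations with commuting range projections. Further product systems with many units arise from the exponentiation procedure of Shalit and Skeide (\cite{Shalit_Skeide}).

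Thus the index is not a complete invariant, and a type I $E_0$-semigroup need not be a CCR flow. However, all these examples are built from Fock spaces. One could still hope for a multiparameter version of Arveson's theorem with a longer list of Fock models.

\vspace{2.5mm}
\noindent\textbf{Question 1:} How large is the class of type I $E_0$-semigroups over $P$ ? Which $E_0$-semigroups can occur inside one of them ?
\vspace{2.5mm}

Having a unit is clearly necessary for occurring inside a type I $E_0$-semigroup. We show that it is also sufficient. Let $\clh\subset\clk$ be Hilbert spaces and let $p$ be the projection onto $\clh$. An $E_0$-semigroup $\alpha$ on $B(\clh)$ is a \emph{compression} of an $E_0$-semigroup $\beta$ on $B(\clk)$ if $p\beta_x(A)p=\alpha_x(pAp)$ for $x\in P$ and $A\in B(\clk)$.

\begin{thm}\label{main}
Let $P$ be a pointed, spanning, closed convex cone in $\bbr^d$, where $d\geq 2$. An $E_0$-semigroup $\alpha$ over $P$ is a compression of a type I $E_0$-semigroup $\beta$ if and only if $\alpha$ is spatial. In that case, $\beta$ can be chosen with the following properties.
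\begin{enumerate}
\item[(1)] The product system of $\beta$ contains that of $\alpha$, and it is generated by two units.
\item[(2)] $Ind(\beta)=Ind(\alpha)+d+1$.
\item[(3)] For every non-zero $a\in P$, there is a one parameter CCR flow $\gamma$ such that $\{\beta_{ta}\}_{t\geq0}$ is cocycle conjugate to $\{\alpha_{ta}\otimes\gamma_t\}_{t\geq0}$.
\end{enumerate}
\end{thm}

The number two is optimal, since a single unit spans a subsystem with one dimensional fibres. For $d=1$, two units generate at most the product system of the CCR flow of index one. For $d\geq2$, the systems generated by two units contain every spatial product system. By (3), every spatial one parameter $E_0$-semigroup, after tensoring with a CCR flow, is the restriction of a type I $E_0$-semigroup to a ray. So, in higher dimensions, the type I class already carries the complexity of the one parameter type II theory.

The strategy is as follows. Let $E$ be the product system of $\alpha$. We enlarge $E$ by cutting $\bbr^d$ along hyperplanes, which we call walls. They come in $d+1$ parallel families. An increasing path from $0$ to $x$ meets finitely many walls, and to each gap between consecutive walls we attach a copy of $E$ extended over the whole space. Crossing a wall acts on all later gaps by a unitary. In the two generating units, every gap is in its vacuum state. However, when $d\geq2$, two paths with the same endpoints can meet the walls in different orders. A gap that is in the vacuum state along one path can then be in an excited state along the other. We choose the unitaries so that this state has full support on $E$, which forces any subsystem containing the two units to contain $E$.

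Some ingredients are borrowed. Pairing a left and a right module of a product system to obtain a unitary group is an idea from the one parameter work of Skeide (\cite{Skeide_spatial}, \cite{Skeide_two}). Product systems fibred over random sets, including the idea of filling the gaps of such a set, were developed by Liebscher (\cite{Liebscher}). We also use Guichardet's model of the Fock space (\cite{Guichardet}) and Fell's absorption principle.

The following was asked in Remark 6.2 of \cite{SS}.

\vspace{2.5mm}
\noindent\textbf{Question 2:} Is there always a smallest subsystem containing all the units ? Do the products of units span a subsystem ?
\vspace{2.5mm}

The first part has an elementary affirmative answer (Lemma \ref{subsystems}). The answer to the second part is negative (Corollary \ref{products}).

The paper is arranged as follows. Section 2 contains the definitions and some general facts about spatial product systems. In Section 3, we construct the product system of walls. In Section 4, we show that two of its units generate a subsystem containing $E$. The index is computed in Section 5. In Section 6, we identify the restrictions to rays, complete the proof of Theorem \ref{main}, and derive the examples.

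\section{Preliminaries}

Let $\Omega$ be the interior of $P$. We write $x\leq y$ if $y-x\in P$. The dual cone $P^*$ is regarded as a set of linear functionals. An element of $Int(P^*)$ is strictly positive on $P\setminus\{0\}$. Hilbert spaces are separable, and inner products are linear in the first variable. The lemmas of this section are also valid for $d=1$.

An \emph{$E_0$-semigroup} over $P$ is a semigroup $\alpha=\{\alpha_x\}_{x\in P}$ of unital normal $*$-endomorphisms of $B(\clh)$, with $\alpha_0$ the identity, such that $x\to\alpha_x(A)$ is weakly continuous for every $A$. Its \emph{product system} consists of the Hilbert spaces
\[
E(x):=\{\xi\in B(\clh):\alpha_x(A)\xi=\xi A \text{ for all } A\in B(\clh)\},\qquad \ip{\xi}{\eta}:=\eta^*\xi .
\]
Multiplication gives unitaries $E(x)\otimes E(y)\to E(x+y)$, and $E(0)=\bbc$. Any family of non-zero Hilbert spaces with an associative product having these two properties will be called an \emph{algebraic product system}. A \emph{subsystem} is a family of non-zero closed subspaces $F(x)\subset E(x)$ such that $F(x+y)=F(x)\otimes F(y)$.

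A \emph{left $E$-module} is a Hilbert space $\mathcal N$ with associative products that give unitaries $E(x)\otimes\mathcal N\to\mathcal N$. Right modules are defined in the same way. For instance, $\clh$ is a left module. On a left module, the maps $A\to1_{E(x)}\otimes A$ form a semigroup of endomorphisms whose intertwiner spaces are the spaces $E(x)$.

A \emph{unit} of $\alpha$ is a strongly continuous family of non-zero operators $u_x\in E(x)$ with $u_{x+y}=u_xu_y$. It is \emph{normalised} if $\|u_x\|=1$ for all $x$. We call $\alpha$ \emph{spatial} if it has a unit. For units $v,v'$, we have $\ip{v_x}{v'_x}=e^{c_x(v,v')}$, where $c_x(v,v')$ is linear in $x$. Fix $a\in\Omega$. The kernel $c_a$ defines a semi-definite inner product on the finitely supported functions on the set of units that have sum zero. Let $\clh(\mathcal U_\alpha)$ be the resulting Hilbert space. Its dimension does not depend on $a$ and is the \emph{index} $Ind(\alpha)$; see Section 2 of \cite{SS}.

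\begin{lmma}\label{subsystems}
Let $E$ be an algebraic product system.
\begin{enumerate}
\item[(1)] Every non-empty set of nowhere vanishing sections of $E$ lies in a smallest subsystem, called the subsystem it generates. In particular, the units of a spatial $E_0$-semigroup lie in a smallest subsystem.
\item[(2)] Let $F$ be a subsystem, and let $\zeta\in F(x+y+z)$, $\xi\in E(x)$ and $\eta\in E(z)$. Then the slice $(\xi^*\otimes1\otimes\eta^*)\zeta$ lies in $F(y)$.
\end{enumerate}
\end{lmma}
\textit{Proof.} Let $\{F_k\}$ be a family of subsystems. We have
\[
F_k(x)\otimes F_k(y)=(F_k(x)\otimes E(y))\cap(E(x)\otimes F_k(y)).
\]
Tensoring with a fixed Hilbert space commutes with intersections. Hence $\bigcap_kF_k(x+y)=\big(\bigcap_kF_k(x)\big)\otimes\big(\bigcap_kF_k(y)\big)$, which gives (1). Part (2) holds because $F(x+y+z)=F(x)\otimes F(y)\otimes F(z)$. \hfill$\Box$

The next lemma lets us work algebraically and check continuity only once.

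\begin{lmma}\label{continuity}
Let $\beta$ be a semigroup over $P$ of unital normal $*$-endomorphisms of $B(\clk)$. Suppose that $u$ is a strongly continuous semigroup of isometries with $\beta_x(A)u_x=u_xA$.
\begin{enumerate}
\item[(1)] The semigroup $\beta$ is an $E_0$-semigroup.
\item[(2)] Let $w$ be a multiplicative section of its product system such that $\|w_x\|\to1$ and $\ip{w_x}{u_x}\to1$ as $x\to0$. Then $w$ is a unit.
\end{enumerate}
\end{lmma}
\textit{Proof.} Let $U$ be the minimal unitary dilation of $u$. It is strongly continuous. For $A\in B(\clk)$, set $\pi(A)U_y^*k:=U_y^*\beta_y(A)k$, where $y\in P$ and $k\in\clk$. The intertwining relation shows that $\pi(A)$ is a well defined bounded operator. Then $\beta_x(A)k=U_x\pi(A)U_x^*k$ is continuous in $x$. This proves (1).

In (2), we have $\|w_x-u_x\|\to0$, so $w_x\to1$ strongly as $x\to0$. Since $\|w_x\|=\|w_{x/n}\|^n$, the section $w$ is nowhere zero and locally bounded. Let $x_n\to x$ in $P$ and let $a\in\Omega$. For large $n$, $a_n:=x+a-x_n$ lies in $P$, and $w_{x_n}w_{a_n}=w_xw_a$. Therefore
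\[
\|w_{x_n}k-w_xk\|\leq\|w_{x_n}\|\,\|k-w_{a_n}k\|+\|w_x\|\,\|w_ak-k\| .
\]
Let $n\to\infty$ and then $a\to0$. \hfill$\Box$

From now on, $\alpha$ is a spatial $E_0$-semigroup on $B(\clh)$, $E$ is its product system, and $u$ is a fixed normalised unit.

Let $\cll$ be the inductive limit of the spaces $E(x)$ under the isometries $\xi\to\xi u_y$, and let $\omega_L$ be the common image of the vectors $u_x$. Then $\cll$ is a left $E$-module, $u_x\omega_L=\omega_L$, and $\bigcup_xE(x)\omega_L$ is dense. It is separable because the multiples of an interior point are cofinal in $P$. The isometries $\xi\to u_y\xi$ give, in the same way, a right module $\clr_0$ with a vector $\omega_R$.

\begin{lmma}\label{modules}
With the above notation, the following hold.
\begin{enumerate}
\item[(1)] The unit $u$ acts strongly continuously on $\cll$ and on $\clr_0$.
\item[(2)] Let $\mathcal N$ be a left module on which $u$ acts strongly continuously. The formula
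\[
T^{\mathcal N}_x(r\xi\otimes k):=r\otimes\xi k\qquad(r\in\clr_0,\ \xi\in E(x),\ k\in\mathcal N)
\]
determines a strongly continuous unitary representation $T^{\mathcal N}$ of $\bbr^d$ on $\clr_0\otimes\mathcal N$.
\item[(3)] Let $v$ be a normalised unit and let $0\neq l\in\bigcap_xv_x\cll$. Then $v_x\in\bbc u_x$ for all $x$, and $l\in\bbc\omega_L$. The analogous statement holds for $\clr_0$.
\end{enumerate}
\end{lmma}
\textit{Proof.} For $\xi,\eta\in E(x)$ and a unit vector $k\in\clh$, we have $\ip{u_y\xi\omega_L}{\eta\omega_L}=\ip{u_y\xi k}{\eta u_yk}$. This is continuous in $y$, which proves (1) for $\cll$. The proof for $\clr_0$ is symmetric.

The operators $T^{\mathcal N}_x$, $x\in P$, form a semigroup of unitaries, so they extend to a representation of $\bbr^d$. We have $T^{\mathcal N}_x(\omega_R\otimes k)=\omega_R\otimes u_xk$, and the vectors $T^{\mathcal N}_{-y}(\omega_R\otimes k)$ are total. Hence $T^{\mathcal N}_x\to1$ strongly as $x\to0$ in $P$. Small vectors of $\bbr^d$ are differences of small vectors of $P$, and (2) follows.

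For (3), let $\xi\in E(y)$ and $z\in P$. Since $l\in v_yv_z\cll$ and $\xi\omega_L=\xi u_z\omega_L$,
\[
|\ip{l}{\xi\omega_L}|\leq|\ip{v_y}{\xi}|\,|\ip{v_z}{u_z}|\,\|l\| .
\]
If $|\ip{v_x}{u_x}|<1$ for some $x$, then taking $z=nx$ and letting $n\to\infty$ gives $l=0$. So $v_x\in\bbc u_x$ for all $x$. The same inequality now shows that $l\perp\xi\omega_L$ whenever $\xi\perp u_y$. Hence $l\in\bbc\omega_L$. \hfill$\Box$

We set $\cld_0:=\clr_0\otimes\cll$, $\omega:=\omega_R\otimes\omega_L$ and $T^0:=T^{\cll}$. Note that $T^0$ fixes $\omega$.

To control the index, our walls must avoid certain directions. For a normalised unit $v$, let $V_z$ denote multiplication by $v_z$ on $\cll$ or on $\clr_0$.

\begin{dfn}
A functional $\lambda\in Int(P^*)$ is \emph{exceptional} if there are a normalised unit $v$ and a positive trace class operator $\rho$, on $\cll$ or on $\clr_0$, such that the map $P\ni z\to V_z\rho V_z^*$ is not constant and depends only on $\lambda(z)$.
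\end{dfn}

\begin{ppsn}\label{exceptional}
The exceptional functionals lie on countably many rays.
\end{ppsn}
\textit{Proof.} Fix $a\in\Omega$, and suppose that uncountably many exceptional $\lambda$ satisfy $\lambda(a)=1$. We may assume that their witnesses $(v,\rho)$ all act on the same module. The space $E(a)$ and the space of Hilbert--Schmidt operators are separable. Hence we can find exceptional functionals $\lambda$ and $\lambda^{(n)}\neq\lambda$, equal to $1$ at $a$, whose witnesses satisfy
\[
v^{(n)}_a\to v_a,\qquad\|\rho_n-\rho\|_2\to0 .
\]
Write $|\ip{v_z}{v^{(n)}_z}|^2=e^{-\delta_n(z)}$. Then $\delta_n$ is linear and $\delta_n(a)\to0$. Define $f_n$ on $[0,\infty)^2$ by
\[
f_n(\lambda(z),\lambda^{(n)}(z')):=\operatorname{Tr}\big(V_z\rho V_z^*\,V^{(n)}_{z'}\rho_nV^{(n)*}_{z'}\big)\qquad(z,z'\in P).
\]
We have $0\leq f_n\leq\|\rho\|_2\|\rho_n\|_2$, and for $y\in P$,
\[
f_n(s+\lambda(y),t+\lambda^{(n)}(y))=e^{-\delta_n(y)}f_n(s,t).
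\]
Since $P-P=\bbr^d$, it follows that $f_n(\lambda(y),\lambda^{(n)}(y))=e^{-\delta_n(y)}f_n(0,0)$ for every $y\in\bbr^d$ for which both arguments are non-negative.

Fix $s>0$. As $\lambda$ and $\lambda^{(n)}$ are linearly independent, there is $y$ with $\lambda(y)=s$ and $\lambda^{(n)}(y)=0$. Applying the last identity to $y$ and to $sa-y$ gives $f_n(s,0)f_n(0,s)=e^{-s\delta_n(a)}f_n(0,0)^2$. Thus
\[
\operatorname{Tr}(V_{sa}\rho V_{sa}^*\rho_n)\,\|\rho\|_2\|\rho_n\|_2\geq e^{-s\delta_n(a)}\big(\operatorname{Tr}(\rho\rho_n)\big)^2 .
\]
Since $\rho\neq0$, we get $\operatorname{Tr}(V_{sa}\rho V_{sa}^*\rho)\geq\|\rho\|_2^2$ in the limit. This is equality in the Cauchy--Schwarz inequality, so $V_{sa}\rho V_{sa}^*=\rho$ for all $s$. Hence $z\to V_z\rho V_z^*$ is constant, a contradiction. \hfill$\Box$

\section{The product system $\hE$}

In this section, we construct an algebraic product system $\hE$ containing $E$. We then show that every subsystem between $E$ and $\hE$ gives a dilation of $\alpha$.

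Since $d\geq2$ and $P$ is pointed, there is a vector $b\notin P\cup(-P)$. The open sets $\{\lambda\in Int(P^*):\lambda(b)<0\}$ and $\{\lambda\in Int(P^*):\lambda(b)>0\}$ are non-empty. By Prop. \ref{exceptional}, the exceptional functionals form a Lebesgue null set. So we can choose non-exceptional $\lambda_0,\lambda_1,\dots,\lambda_d\in Int(P^*)$ such that $\lambda_1,\dots,\lambda_d$ are linearly independent and
\begin{equation}\label{signs}
\lambda_0(b)<0<\lambda_j(b)\qquad(1\leq j\leq d).
\end{equation}
Choose a linear functional $\theta$ that is not a multiple of any $\lambda_j$. Set $\theta_0:=0$ and $\theta_j:=\theta$ for $j\geq1$.

\begin{lmma}\label{data}
There are a strongly continuous unitary representation $\tau$ of $\bbr^d$ on a Hilbert space $G$, unit vectors $g_0$ and $g_1=\dots=g_d$ in $G$, and unitaries $h_0=1,h_1,\dots,h_d$ on $\cld:=G\otimes\cld_0$ with the following properties. Here $T:=\tau\otimes T^0$.
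\begin{enumerate}
\item[(1)] For $0\leq j\leq d$, we have $\tau_xg_j=e^{-i\theta_j(x)}g_j$. If $g\in G$ satisfies $\tau_yg=e^{-i\theta_j(y)}g$ for all $y\in\ker\lambda_j$, then $g\in\bbc g_j$.
\item[(2)] The unitary $h_j$ commutes with $T_y$ for $y\in\ker\lambda_j$. So $h_j(c):=T_zh_jT_z^*$, where $\lambda_j(z)=c$, is well defined. For $j\neq k$, $h_j(c)$ and $h_k(c')$ commute. Every $h_j(c)$ fixes $g_1\otimes\omega$.
\item[(3)] Let $Q\in B(\cld_0)$. Suppose that, for some $z\in\bbr^d$ and $c_1,\dots,c_d\in\bbr$,
\[
(1\otimes Q)\,T_z\big(h_1(c_1)\cdots h_d(c_d)\big)^*(g_0\otimes\omega)=0 .
\]
Then $Q=0$.
\end{enumerate}
\end{lmma}
\textit{Proof.} Let $N:=\bbc\epsilon\oplus L^2(\bbr,\ell^2)$, where $\epsilon$ is a unit vector, and let $G:=\bbc g_1\oplus N^{\otimes d}$. Put $\tau_xg_1:=e^{-i\theta(x)}g_1$. On the $j$-th factor of $N^{\otimes d}$, let $\tau_x$ fix $\epsilon$ and translate functions by $\lambda_j(x)$. Set $g_0:=\epsilon^{\otimes d}$.

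Write $\tau_x=\int e^{-i\kappa(x)}d\mathsf E(\kappa)$. The vectors considered in (1) are those whose spectral measure is carried by the line $\theta_j+\bbr\lambda_j$. The spectral measure of $g_1$ is the point mass at $\theta$. The space $N^{\otimes d}$ is a direct sum over the subsets $I\subset\{1,\dots,d\}$, and the summand $I$ has the spectral type of Lebesgue measure on $\operatorname{span}\{\lambda_k:k\in I\}$. The summand $I=\emptyset$ is $\bbc g_0$. None of the lines $\theta_j+\bbr\lambda_j$ equals a line $\bbr\lambda_k$ with $k\geq1$, so they are null for every $I\neq\emptyset$. For $j=0$, the line contains $0$ but not $\theta$. For $j\geq1$, it contains $\theta$ but not $0$. This proves (1).

Using $\lambda_1,\dots,\lambda_d$ as coordinates, identify the summand $G_{top}:=L^2(\bbr,\ell^2)^{\otimes d}$ with $L^2(\bbr^d,M)$, where $M:=(\ell^2)^{\otimes d}$. On it, $\tau$ acts by translation. Let $(m_n)$ be the standard basis of $M$. Let $(\eta_n)$ be a total sequence of unit vectors in $\cld_0$, with repetitions allowed. Define $J:N^{\otimes d}\to\cld$ by
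\[
Jg:=g\otimes\omega\quad(g\perp G_{top}),\qquad J(f\otimes m_n)(q):=f(q)\,m_n\otimes T^0_q\eta_n\quad(f\in L^2(\bbr^d)).
\]
Then $J$ is an isometry, and $J\tau_x=T_xJ$.

Let $m\in\ell^2$ be a unit vector with no zero coordinate, and let $\varphi:=1_{[0,1]}\otimes m\in N$. Let $s$ be the self-adjoint unitary on $N$ that exchanges $\epsilon$ and $\varphi$ and fixes their orthogonal complement. Let $s_j$ be $s$ acting on the $j$-th factor of $N^{\otimes d}$. For $j\geq1$, set
\[
h_j:=Js_jJ^*+(1-JJ^*).
\]
Then $T_zh_jT_z^*=J\tau_zs_j\tau_z^*J^*+(1-JJ^*)$. The operator $\tau_zs_j\tau_z^*$ acts only on the $j$-th factor and depends only on $\lambda_j(z)$. Also, $g_1\otimes\omega$ is orthogonal to the range of $J$. This proves (2).

For (3), choose $y$ with $\lambda_j(y)=c_j$ for $1\leq j\leq d$. Since $g_0\otimes\omega=J\epsilon^{\otimes d}$,
\[
T_z\big(h_1(c_1)\cdots h_d(c_d)\big)^*(g_0\otimes\omega)=J\tau_{z+y}\varphi^{\otimes d}.
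\]
Write $m^{\otimes d}=\sum_nt_nm_n$, so that every $t_n$ is non-zero. The right hand side is the function $q\to1_B(q)\sum_nt_nm_n\otimes T^0_q\eta_n$, where $B$ is a parallelepiped. If $1\otimes Q$ annihilates it, then there is $q\in B$ with $QT_q^0\eta_n=0$ for all $n$. Hence $Q=0$. \hfill$\Box$

Make $\clr:=G\otimes\clr_0$ a right $E$-module by setting $(g\otimes r)\xi:=\tau_{-x}g\otimes r\xi$ for $\xi\in E(x)$. Then $\cld=\clr\otimes\cll$, and
\begin{equation}\label{transport}
T_x(r\xi\otimes l)=r\otimes\xi l\qquad(r\in\clr,\ \xi\in E(x),\ l\in\cll).
\end{equation}

For $x\in P$, let $\clc(x)$ be the set of tuples $S=(S_0,\dots,S_d)$, where $S_j$ is a finite subset of $(0,\lambda_j(x))$. We call $S$ a \emph{configuration}, and a point $c\in S_j$ a \emph{wall of family $j$}. It stands for the hyperplane $\lambda_j=c$. Put $|S|:=\sum_j|S_j|$. For fixed cardinalities, list each $S_j$ in increasing order and use Lebesgue measure. The empty configuration has mass one. The map
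\[
\clc(x)\times\clc(y)\ni(S,S')\to S*S':=\big(S_j\cup(S'_j+\lambda_j(x))\big)_j\in\clc(x+y)
\]
is an isomorphism of measure spaces, up to null sets.

For $S\in\clc(x)$, let $h(S_j)$ be the product of the operators $h_j(c)$, $c\in S_j$, with $c$ increasing from left to right. Define
\[
Z(S,x):=h(S_1)\cdots h(S_d)T_x,\qquad\chi(S,z):=\exp\Big(i\sum_j|S_j|\theta_j(z)\Big).
\]
Lemma \ref{data}(2) and the relation $T_xh_j(c)T_x^*=h_j(c+\lambda_j(x))$ give
\begin{equation}\label{cocycle}
Z(S*S',x+y)=Z(S,x)Z(S',y).
\end{equation}
The scalar $\chi$ is multiplicative in each variable.

Over the empty configuration of $\clc(x)$, place the Hilbert space $E(x)$. Over a configuration with $n\geq1$ walls, place $\cll\otimes\cld^{\otimes(n-1)}\otimes\clr$. Let $\hE(x)$ be the space of square integrable sections. The copies of $\cld$ correspond to the gaps between consecutive walls.

The product is defined fibrewise. Let $S\in\clc(x)$ and $S'\in\clc(y)$, and put $Z:=Z(S,x)$. A vector over $S$ is written $\xi\in E(x)$ if $S$ is empty, and $A=l\otimes k_1\otimes\dots\otimes k_{n-1}\otimes r$ otherwise. A vector over $S'$ is written $\eta\in E(y)$ or $A'=l'\otimes k_1'\otimes\dots\otimes k'_{m-1}\otimes r'$. Their product over $S*S'$ is
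\begin{align*}
\xi\cdot\eta&:=\xi\eta,\\
A\cdot\eta&:=l\otimes k_1\otimes\dots\otimes k_{n-1}\otimes r\eta,\\
\xi\cdot A'&:=\chi(S',x)\,\xi l'\otimes Zk'_1\otimes\dots\otimes Zk'_{m-1}\otimes r',\\
A\cdot A'&:=\chi(S',x)\,l\otimes k_1\otimes\dots\otimes k_{n-1}\otimes Z(r\otimes l')\otimes Zk'_1\otimes\dots\otimes Zk'_{m-1}\otimes r'.
\end{align*}

\begin{ppsn}\label{product system}
With this product, $\hE$ is an algebraic product system. It contains $E$ as a subsystem, and the projection of $\hE$ onto $E$ is multiplicative.
\end{ppsn}
\textit{Proof.} Each formula defines a unitary between the fibres, and it depends measurably on $(S,S')$. So we obtain unitaries $\hE(x)\otimes\hE(y)\to\hE(x+y)$.

To check associativity, take three factors over $S\in\clc(x)$, $S'\in\clc(y)$ and $S''\in\clc(z)$, and compare the two bracketings. Both give the scalar $\chi(S',x)\chi(S'',x+y)$. The outer factors in $\cll$ and $\clr$ agree by the module laws.

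By \eqref{cocycle}, in either bracketing, the copies of $\cld$ already present in the first, second and third factor are multiplied by $1$, $Z(S,x)$ and $Z(S,x)Z(S',y)$ respectively. A new copy formed between the first two factors is multiplied by $Z(S,x)$. A new copy formed between the last two is multiplied by $Z(S,x)Z(S',y)$.

The only other way to form a new copy is with $S'$ empty and $S,S''$ non-empty. If the middle factor is $\eta$, the two bracketings give $Z(S,x)T_y(r\eta\otimes l'')$ and $Z(S,x)(r\otimes\eta l'')$. These agree by \eqref{transport}. The assertions about $E$ are clear. \hfill$\Box$

Let $I$ be either $\{0\}$ or a non-empty subset of $\{1,\dots,d\}$, and pick any $j\in I$. Define $w^I_x\in\hE(x)$ as follows. Over the empty configuration, it is $u_x$. If $S$ has $n\geq1$ walls, all belonging to families in $I$, then
\[
w^I_x(S):=\omega_L\otimes(g_j\otimes\omega)^{\otimes(n-1)}\otimes(\tau_{-x}g_j\otimes\omega_R).
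\]
Otherwise, $w^I_x(S):=0$. We write $w^j$ for $w^{\{j\}}$, and $w^+$ for $w^{\{1,\dots,d\}}$.

\begin{lmma}\label{sections}
Each $w^I$ is a multiplicative section of $\hE$. Moreover, $\ip{w^I_x}{u_x}=1$ and $\|w^I_x\|^2=\exp\sum_{j\in I}\lambda_j(x)$.
\end{lmma}
\textit{Proof.} Let $S$ and $S'$ involve only families in $I$. By Lemma \ref{data},
\[
Z(S,x)(g_j\otimes\omega)=e^{-i\theta_j(x)}g_j\otimes\omega .
\]
Suppose that $S'$ has $m\geq1$ walls. If $S$ is non-empty, the new copy of $\cld$ contains $Z(S,x)(\tau_{-x}g_j\otimes\omega)=g_j\otimes\omega$. In either case, the other $m-1$ copies contribute $e^{-i(m-1)\theta_j(x)}$, and $\chi$ contributes $e^{im\theta_j(x)}$. The resulting scalar $e^{i\theta_j(x)}$ turns $\tau_{-y}g_j$ into $\tau_{-x-y}g_j$. If $S'$ is empty, the same change is made by right multiplication by $u_y$. This proves multiplicativity, and the two formulas are immediate. \hfill$\Box$

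\begin{ppsn}\label{dilation}
Let $F$ be a subsystem of $\hE$ that contains $E$. Then $F$ is the product system of an $E_0$-semigroup $\beta$, and $\alpha$ is a compression of $\beta$. The units of $\alpha$ are units of $\beta$, and so is every $w^I$ that lies in $F$.
\end{ppsn}
\textit{Proof.} Let $\clk$ be the inductive limit of the spaces $F(x)\otimes\clh$ under the isometries
\[
\xi\otimes\eta k\to\xi\eta\otimes k\qquad(\xi\in F(x),\ \eta\in E(y),\ k\in\clh).
\]
It is a left $F$-module, and it contains $\clh=F(0)\otimes\clh$ as an $E$-submodule. Let $\beta$ be the associated semigroup of endomorphisms, and let $p$ be the projection onto $\clh$. For $\eta\in E(x)$ and $\kappa\in\clk$, we have $p\eta\kappa=\eta p\kappa$. Hence, for $k\in\clh$,
\[
p\beta_x(A)\eta k=\eta\,pAk=\alpha_x(pAp)\eta k .
\]
Thus $p\beta_x(A)p=\alpha_x(pAp)$.

By Lemma \ref{continuity}, it remains to show that $u$ acts strongly continuously on $\clk$. It suffices to treat $F=\hE$. Let $\clc_n$ be the space of configurations of $n$ walls in $(0,\infty)$, and put $T':=\tau\otimes T^{\clh}$. On the part of $\hE(x)\otimes\clh$ with $n\geq1$ walls, apply $T'_x$ to the last two factors $\clr\otimes\clh$. These maps are compatible with the inductive limit, and they identify
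\[
\clk=\clh\oplus\bigoplus_{n\geq1}L^2\big(\clc_n,\ \cll\otimes\cld^{\otimes(n-1)}\otimes(\clr\otimes\clh)\big).
\]
On the $n$-th summand, $u_y$ shifts the configuration, multiplies by $\chi(\cdot,y)$, and acts on the values by $u_y\otimes T_y^{\otimes(n-1)}\otimes T'_y$. This is strongly continuous by Lemma \ref{modules}. \hfill$\Box$

\section{What do two units generate ?}

For the rest of the paper, $F$ denotes the subsystem of $\hE$ generated by $w^0$ and $w^+$.

\begin{thm}\label{generation}
The subsystem $F$ contains $E$, and it contains $w^j$ for $0\leq j\leq d$.
\end{thm}
\textit{Proof.} Every $y\in P$ is a multiple of an arbitrarily small element of $P$. So it suffices to prove each inclusion for all sufficiently small $y\in P$.

In each step below, we form a vector $\zeta\in F(x)$ as a product along one path from $0$ to $x$. We then slice it, as in Lemma \ref{subsystems}, with respect to a different factorisation
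\begin{equation}\label{factorisation}
\hE(x)=\hE(z')\otimes\hE(y)\otimes\hE(x-z'-y).
\end{equation}
A wall $c$ of family $j$ belongs to the first factor if $c<\lambda_j(z')$, to the last if $c>\lambda_j(z'+y)$, and to the middle one otherwise. The point $x\in P$ is always taken to dominate all the other points involved.

\textit{Step 1: $F$ contains $u$.} Choose $z\in P$ with $z':=z-b\in P$, and let $\zeta:=w^0_zw^+_{x-z}$. By \eqref{signs}, $\lambda_0(z)<\lambda_0(z')$, and for small $y$ we have $\lambda_j(z'+y)<\lambda_j(z)$ for $j\geq1$. In the support of $\zeta$, the walls of family $0$ therefore belong to the first factor of \eqref{factorisation}, and all other walls belong to the last. Slice $\zeta$ with $u_{z'}$ and $u_{x-z'-y}$. Only the value $u_x$ of $\zeta$ over the empty configuration contributes, so the slice is $u_y$.

\textit{Step 2: $F$ contains $w^j$ for $j\geq1$.} Choose $z,z'\in P$ such that $\lambda_j(z')=\lambda_j(z)$, and $\lambda_k(z')>\lambda_k(z)$ for $k\in\{1,\dots,d\}\setminus\{j\}$. By Step 1, $\zeta:=u_zw^+_yu_{x-z-y}$ lies in $F(x)$. For small $y$, all its walls outside family $j$ belong to the first factor of \eqref{factorisation}.

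Slice with $u_{z'}$ and $u_{x-z'-y}$. Only the configurations consisting of walls of family $j$ contribute. On these, $\zeta$ equals
\[
u_zw^j_yu_{x-z-y}=u_{z'}w^j_yu_{x-z'-y}.
\]
Indeed, both sides are the restriction of $w^j_x$ to the configurations contained in the interval $(\lambda_j(z),\lambda_j(z+y))$. So the slice is $w^j_y$.

\textit{Step 3: $F$ contains $E$.} Choose $z\in P$ with $z':=z+b\in P$. By \eqref{signs}, we can choose $a\in\Omega$ so small that $\lambda_j(z+2a)<\lambda_j(z')$ for $j\geq1$. For all small $y$, we also have $\lambda_0(z'+y)<\lambda_0(z)$. Let
\[
\zeta:=u_z\,w^0_a\,w^+_a\,u_{x-z-2a}\in F(x).
\]
In this product, the walls of family $0$ come first. In \eqref{factorisation}, the order is reversed: the walls of the families $j\geq1$ belong to the first factor, those of family $0$ belong to the last, and the middle factor has none.

Let $\eta\in\hE(y)$ be orthogonal to $F(y)$, and let $\eta_0$ be its component in $E(y)$. We must show that $\eta_0=0$. Suppose not. Since $\zeta\in F(x)$ and the middle factor has no walls,
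\[
(1\otimes\eta_0^*\otimes1)\zeta=(1\otimes\eta^*\otimes1)\zeta=0 .
\]
This equation holds over almost every configuration. In particular, it holds over some $S$ in the support of $\zeta$ that has exactly $d$ walls of family $0$ and exactly one wall $c_j$ of each family $j\geq1$. Since $h_0=1$, the vector $\zeta(S)$ is a non-zero multiple of
\[
\omega_L\otimes(g_0\otimes\omega)^{\otimes d}\otimes(g_1\otimes\omega)^{\otimes(d-1)}\otimes(g_1\otimes\omega_R).
\]
So the $d$-th copy of $\cld$ contains $g_0\otimes\omega$.

In \eqref{factorisation}, the first and the last factor carry $d$ walls each. Hence the $d$-th copy of $\cld$ is the new copy formed in this product. For $r\in\clr$ from the first factor, $\xi\in E(y)$, and $l\in\cll$ from the last factor, it contains
\[
Z(r\otimes\xi l),\qquad\text{where }Z:=h_1(c_1)\cdots h_d(c_d)T_{z'}.
\]
The remaining tensor factors are transformed separately, by unitaries. Let $Q$ be the projection of $\cld_0$ onto $\clr_0\otimes\eta_0\cll$. Over $S$, the projection onto $\bbc\eta_0$ in the middle factor thus acts as $Z(1\otimes Q)Z^*$ on the $d$-th copy of $\cld$, and as the identity elsewhere. It annihilates $\zeta(S)$, so
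\[
(1\otimes Q)\,T_{-z'}\big(h_1(c_1)\cdots h_d(c_d)\big)^*(g_0\otimes\omega)=0 .
\]
By Lemma \ref{data}(3), $Q=0$. This contradicts $\eta_0\neq0$. Hence $E(y)\subset F(y)$. \hfill$\Box$

Let $\beta$ be the $E_0$-semigroup that Prop. \ref{dilation} attaches to $F$. The sections $w^0$ and $w^+$ are units of $\beta$, and they generate $F$. Hence $\beta$ is of type I.

\section{Computation of the index}

Let $\nu$ be a unit of $\beta$, and let $v$ be its projection onto $E$. Then $v$ is multiplicative, $\ip{v_x}{u_x}=\ip{\nu_x}{u_x}$, and $|\ip{v_x}{u_x}|\leq\|v_x\|\leq\|\nu_x\|$. By Lemma \ref{continuity}, $v$ is a unit of $\alpha$.

Let $\nu_{x,j}\in L^2((0,\lambda_j(x)),\cll\otimes\clr)$ be the restriction of $\nu_x$ to the configurations consisting of a single wall of family $j$. Let $\phi_{x,j}$ be the corresponding restriction of $w^j_x$. Thus $\phi_{x,j}$ is the constant function $\omega_L\otimes\tau_{-x}g_j\otimes\omega_R$, and $\|\phi_{x,j}\|^2=\lambda_j(x)$.

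\begin{lmma}\label{one wall}
There are complex numbers $z_0(\nu),\dots,z_d(\nu)$ such that, for all $x$ and $j$,
\[
\nu_{x,j}=\ip{\nu_x}{u_x}\,z_j(\nu)\,\phi_{x,j}.
\]
\end{lmma}
\textit{Proof.} After multiplying $\nu$ by a character, we may assume that $v$ is normalised. Since $\nu$ is multiplicative, for almost every $c$,
\begin{align}
\nu_{x+y,j}(c)&=\nu_{x,j}(c)\,v_y&&(0<c<\lambda_j(x)),\label{first}\\
\nu_{x+y,j}(c+\lambda_j(x))&=e^{i\theta_j(x)}\,v_x\,\nu_{y,j}(c)&&(0<c<\lambda_j(y)).\label{second}
\end{align}
Here $v_y$ acts on $\clr$ and $v_x$ acts on $\cll$, both isometrically.

Fix $j$. Let $\sigma_x(c)$ be the partial trace over $\clr$ of the positive rank one operator defined by $\nu_{x,j}(c)$. Put $\rho_x:=\int\sigma_x(c)\,dc$. By \eqref{first}, $\sigma_x$ and $\sigma_{x'}$ agree wherever both are defined, since both agree with $\sigma_{x+x'}$. Hence $\rho_x$ depends only on $\lambda_j(x)$. By \eqref{first} and \eqref{second},
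\[
V_x\rho_yV_x^*=\rho_{x+y}-\rho_x .
\]
For fixed $y$, the left hand side therefore depends only on $\lambda_j(x)$. As $\lambda_j$ is not exceptional, it is constant in $x$. So the range of $\rho_y$ lies in $\bigcap_xv_x\cll$. The same argument, with the roles of \eqref{first} and \eqref{second} exchanged, applies to the partial trace over $\cll\otimes G$.

If all the $\nu_{y,j}$ vanish, there is nothing to prove. Otherwise, Lemma \ref{modules}(3) shows that $v$ is a character times $u$, so we may assume that $v=u$. It also shows that, for every $j$,
\[
\nu_{x,j}(c)=\omega_L\otimes\tau_{-x}f_x(c)\otimes\omega_R
\]
for some $G$-valued function $f_x$. By \eqref{first}, the $f_x$ are restrictions of a single function $f$ on $(0,\infty)$. By \eqref{second}, for each $x\in P$ and almost every $c$,
\begin{equation}\label{covariance of f}
f(c+\lambda_j(x))=e^{i\theta_j(x)}\tau_xf(c).
\end{equation}

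Every $y\in\ker\lambda_j$ is a difference of two points of $P$ at which $\lambda_j$ takes the same value. So $\tau_yf(c)=e^{-i\theta_j(y)}f(c)$ for almost every $c$. Use a countable dense set of such $y$ and Lemma \ref{data}(1) to conclude that $f(c)\in\bbc g_j$ almost everywhere. Now \eqref{covariance of f} says that $f$ is translation invariant. Hence $f$ is a constant multiple of $g_j$. \hfill$\Box$

\begin{ppsn}\label{index}
Let $\nu,\nu'$ be units of $\beta$, and let $v,v'$ be their projections onto $E$. For $a\in\Omega$,
\begin{equation}\label{kernel}
c_a(\nu,\nu')=c_a(v,v')+\sum_{j=0}^d\lambda_j(a)\,z_j(\nu)\overline{z_j(\nu')}.
\end{equation}
Consequently, $Ind(\beta)=Ind(\alpha)+d+1$.
\end{ppsn}
\textit{Proof.} Let $\varepsilon_m$ be the squared norm of the part of $\nu_{a/m}$ with at least two walls. We claim that $m\varepsilon_m\to0$. We may assume that $\nu$ is normalised, so that $\|\nu_a(S)\|^2\,dS$ is a probability measure on $\clc(a)$.

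A wall $c$ of family $j$ meets the path $t\to ta$ at time $c/\lambda_j(a)$. These times are almost surely distinct. So the probability that no interval $((k-1)/m,k/m)$ contains two of them tends to $1$. Since $\nu_a=(\nu_{a/m})^m$, this probability equals $(1-\varepsilon_m)^m$. The claim follows, and it holds for $\nu'$ as well.

By the claim and Lemma \ref{one wall},
\[
\ip{\nu_{a/m}}{\nu'_{a/m}}=\ip{v_{a/m}}{v'_{a/m}}+\frac1m\sum_j\lambda_j(a)z_j(\nu)\overline{z_j(\nu')}+o(1/m).
\]
Comparing the terms of order $1/m$ gives \eqref{kernel}. Thus the assignment
\[
\delta_\nu-\delta_u\to\Big(\delta_v-\delta_u,\ \big(\lambda_j(a)^{1/2}z_j(\nu)\big)_j\Big)
\]
extends to an isometry of $\clh(\mathcal U_\beta)$ into $\clh(\mathcal U_\alpha)\oplus\bbc^{d+1}$. The units of $\alpha$ are units of $\beta$, so the range contains the first summand. By Theorem \ref{generation}, $w^0,\dots,w^d$ are units of $\beta$, so it contains the second. \hfill$\Box$

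\section{Type I examples that are type II on every ray}

We first identify the restrictions of $\beta$ to rays. We use three results about one parameter product systems. By Arveson (\cite{Arv_Fock}, \cite{Arveson}), $E_0$-semigroups with isomorphic product systems are cocycle conjugate, and a product system that is generated by its units and has fibres of dimension greater than one is isomorphic to that of a CCR flow. By Liebscher (\cite{Liebscher}), algebraically isomorphic product systems are isomorphic.

We also recall why a subsystem of a one parameter type I product system is of type I. The projections onto the subsystem are multiplicative. If the subsystem contains a unit, as it always does below, Lemma \ref{continuity} shows that they carry units to units. They therefore carry the total set of products of units to a total set of such products.

\begin{ppsn}\label{rays}
Let $a\in P$ be non-zero. There is a one parameter CCR flow $\gamma$ such that $\{\beta_{ta}\}_{t\geq0}$ is cocycle conjugate to $\{\alpha_{ta}\otimes\gamma_t\}_{t\geq0}$.
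\end{ppsn}
\textit{Proof.} Fix $t>0$. An interval $I=(r,s)\subset(0,t)$ determines a tensor factor $E((s-r)a)$ of $E(ta)$. Let $B_I\subset B(E(ta))$ be the algebra of operators acting on this factor, and let $q_I\in B_I$ be the projection onto $u_{(s-r)a}$. We claim that, for $0<s<t$,
\begin{equation}\label{shrinking}
q_{(s-\varepsilon,s+\varepsilon)}\uparrow1\quad\text{as }\varepsilon\downarrow0 .
\end{equation}
On $\clh=E(ta)\otimes\clh$, this projection is $\alpha_{(s-\varepsilon)a}(u_{2\varepsilon a}u_{2\varepsilon a}^*)$. For $\varepsilon\leq\delta$, it dominates $\alpha_{(s-\varepsilon)a}(u_{2\delta a}u_{2\delta a}^*)$. Letting $\varepsilon\to0$ and then $\delta\to0$ proves \eqref{shrinking}.

Next, we trivialise $\hE$ along the ray. Almost every $S\in\clc(ta)$ is described by its crossing times $0<t_1<\dots<t_n<t$ and the families of the corresponding walls. Put $t_0:=0$, $t_{n+1}:=t$ and $\mathcal W:=\cll\otimes\clr$. The product formulas of Section 3 still make sense for a factor of length zero that carries a single wall of family $j$ at position $0$. Such a factor has fibre $\mathcal W$ and $Z=h_j$. Associativity persists, since \eqref{cocycle} does. So we obtain a unitary $\Lambda(S)$ from $E(ta)\otimes\mathcal W^{\otimes n}$ onto the fibre over $S$, given by
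\[
\xi_0\xi_1\cdots\xi_n\otimes\kappa_1\otimes\dots\otimes\kappa_n\to\xi_0\cdot\kappa_1\cdot\xi_1\cdots\kappa_n\cdot\xi_n,\qquad\xi_k\in E((t_{k+1}-t_k)a).
\]
These unitaries are compatible with concatenation, by associativity.

They are also strongly continuous in $(t_1,\dots,t_n)$. To see this, take disjoint intervals $I_k$ around $t_k$, and a vector in the range of $q_{I_1}\cdots q_{I_n}$. As $t_k$ varies in $I_k$, its image changes only through $\chi$, $T$, the $h_j(c)$, and the actions of $u$ on $\cll$ and $\clr$. All of these are strongly continuous. By \eqref{shrinking}, such vectors approximate every vector as the intervals shrink.

After multiplication by the constant Jacobians, the $\Lambda(S)$ give an isomorphism
\[
\hE(ta)\cong E(ta)\otimes\Gamma(t),\qquad\Gamma(t):=\bigoplus_{n\geq0}L^2\big(\{0<t_1<\dots<t_n<t\},(\bbc^{d+1}\otimes\mathcal W)^{\otimes n}\big).
\]
Here $\Gamma$ is the product system of a one parameter CCR flow, and $E(ta)$ corresponds to its tensor product with the vacuum.

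Let $\Theta_t$ be the projection onto $F(ta)$. It factorises over subintervals, and on each of them it is the identity on the part without walls. Hence $\Theta_t$ commutes with $X\otimes N_I$ for $X\in B_I$, where $N_I$ is the projection onto the configurations with no crossing time in $I$.

Consider only intervals with endpoints in $t\mathbb Q$. The projections $N_I$ generate the algebra of multiplication operators by functions of $\sigma:=\{t_1,\dots,t_n\}$. So $\Theta_t$ decomposes over $\sigma$. For almost every $\sigma$, the operator $\Theta_t(\sigma)$ commutes with $B_I\otimes1$ for all $I$ disjoint from $\sigma$.

These algebras $B_I$ generate $B(E(ta))$. Indeed, let $Y$ commute with all of them, and let $q:=q_{I_1}\cdots q_{I_n}$ for small intervals $I_k$ around $t_k$. Then $Y$ acts only on the factors $I_1,\dots,I_n$, so $qYq\in\bbc q$. By \eqref{shrinking}, $Y$ is a scalar.

It follows that $\Theta_t=1\otimes\Theta'_t$. The ranges of the $\Theta'_t$ form a subsystem $\Gamma'$ of $\Gamma$ containing the vacuum, so $\Gamma'$ is of type I. Its fibres have dimension greater than one, because $w^0_{ta}\notin E(ta)$. Hence $\Gamma'$ is isomorphic to the product system of a CCR flow $\gamma$. As $F(ta)\cong E(ta)\otimes\Gamma'(t)$, the results quoted above finish the proof. \hfill$\Box$

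\vspace{2.5mm}
\noindent\textit{Proof of Theorem \ref{main}.} If $\alpha$ is spatial, everything follows from Theorem \ref{generation} and Propositions \ref{dilation}, \ref{index} and \ref{rays}.

Conversely, let $\alpha$ be a compression of an $E_0$-semigroup $\beta$ that has a unit $w$. Since $\alpha_x$ is unital and multiplicative, $\beta_x(p)\geq p$, and $p$ commutes with $\beta_x(A)$ whenever $A=pAp$. Thus $pw_x=p\beta_x(p)w_x=pw_xp$. It follows that $v_x:=pw_xp$ is a strongly continuous semigroup on $\clh$, and that $\alpha_x(A)v_x=v_xA$ for $A\in B(\clh)$. Its norm is multiplicative and is non-zero near $0$. Hence $v$ is a unit of $\alpha$. \hfill$\Box$

\vspace{2.5mm}
Now let $\{\vartheta_t\}_{t\geq0}$ be a one parameter $E_0$-semigroup of type II and index zero; see \cite{Tsirelson}. Fix $\mu\in Int(P^*)$, and set $\alpha_x:=\vartheta_{\mu(x)}$. Restricting to rays shows that $\alpha$ has exactly one unit, up to characters. In particular, $Ind(\alpha)=0$.

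\begin{crlre}\label{examples}
There are uncountably many type I $E_0$-semigroups over $P$ of index $d+1$, no two of them cocycle conjugate, whose restrictions to every ray of $P$ are of type II. None of them is cocycle conjugate to a CCR flow or a CAR flow.
\end{crlre}
\textit{Proof.} Apply our construction to the $\alpha$ just defined. Then $\beta$ is of type I and has index $d+1$. Its restriction to any ray is spatial and has a subsystem of type II, so it is of type II. CCR and CAR flows restrict to type I semigroups on rays.

For normalised units $\nu,\nu'$ of $\beta$, \eqref{kernel} gives
\[
-\log|\ip{\nu_x}{\nu'_x}|^2=\sum_{j=0}^d|z_j(\nu)-z_j(\nu')|^2\lambda_j(x).
\]
Each $\lambda_j$ occurs, by taking $\nu$ proportional to $w^j$ and $\nu'=u$. Hence the convex cone generated by $\lambda_0,\dots,\lambda_d$ is a cocycle conjugacy invariant of $\beta$. By \eqref{signs}, its only extreme ray that is negative at $b$ is the ray through $\lambda_0$. This ray can be chosen in uncountably many ways. \hfill$\Box$

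\begin{crlre}\label{products}
For the $E_0$-semigroups of Corollary \ref{examples}, the spaces
\[
\Pi(x):=\overline{\operatorname{span}}\{\nu^{(1)}_{x_1}\cdots\nu^{(n)}_{x_n}:\ \nu^{(k)}\text{ units},\ x_k\in P,\ x_1+\dots+x_n=x\}
\]
do not form a subsystem.
\end{crlre}
\textit{Proof.} If they did, then $\Pi=F$, because $\beta$ is of type I. The projection onto $E$ is multiplicative, and it sends every unit of $\beta$ to a character times $u$. So it maps $\Pi(x)$ into $\bbc u_x$. But it maps $F(x)$ onto $E(x)$, which is infinite dimensional for $x\neq0$. \hfill$\Box$

\begin{rmrk}
In \cite{Vasanth}, an $E_0$-semigroup is called type I if $\Pi(x)$ is the whole fibre for every $x$. For $d=1$, this agrees with the definition of \cite{SS} and \cite{NS} used here. Corollary \ref{products} shows that the two notions differ over every pointed, spanning, closed convex cone of dimension at least two. The stronger property passes to subsystems that contain a unit, by the argument preceding Prop. \ref{rays}. So Theorem \ref{main} has no analogue for it.
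\end{rmrk}

\begin{rmrk}
We do not know whether the increment $d+1$ in Theorem \ref{main} is the least possible. The index cannot decrease when a product system is enlarged, and a type I product system of index zero has one dimensional fibres. These are the only lower bounds that we know. Is every spatial $E_0$-semigroup of index zero over $P$ a compression of a type I $E_0$-semigroup of index one ?
\end{rmrk}

\begin{thebibliography}{99}

\bibitem{Anbu} A. Arjunan, R. Srinivasan and S. Sundar, \emph{E-semigroups over closed convex cones}, arXiv:1807.11375.

\bibitem{Anbu_Sundar} A. Arjunan and S. Sundar, \emph{CCR flows associated to closed convex cones}, M\"unster J. Math. \textbf{13} (2020).

\bibitem{Arv_Fock} W. Arveson, \emph{Continuous analogues of Fock space}, Mem. Amer. Math. Soc. \textbf{80} (1989), no. 409.

\bibitem{Arveson} W. Arveson, \emph{Noncommutative dynamics and $E$-semigroups}, Springer Monographs in Mathematics, Springer, New York, 2003.

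\bibitem{Guichardet} A. Guichardet, \emph{Symmetric Hilbert spaces and related topics}, Lecture Notes in Mathematics 261, Springer, 1972.

\bibitem{Liebscher} V. Liebscher, \emph{Random sets and invariants for (type II) continuous tensor product systems of Hilbert spaces}, Mem. Amer. Math. Soc. \textbf{199} (2009), no. 930.

\bibitem{NS} C. H. Namitha and S. Sundar, \emph{On multiparameter CAR flows}, arXiv:2312.06433.

\bibitem{Powers} R. T. Powers, \emph{New examples of continuous spatial semigroups of $*$-endomorphisms of $B(H)$}, Internat. J. Math. \textbf{10} (1999), 215--288.

\bibitem{SS} P. Sarkar and S. Sundar, \emph{Examples of multiparameter CCR flows with non-trivial index}, arXiv:2108.04999.

\bibitem{SS2} P. Sarkar and S. Sundar, \emph{Induced isometric representations}, arXiv:2308.07135.

\bibitem{Shalit_Skeide} O. M. Shalit and M. Skeide, \emph{CP-semigroups and dilations, subproduct systems and superproduct systems: the multi-parameter case and beyond}, arXiv:2003.05166.

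\bibitem{Skeide_spatial} M. Skeide, \emph{Spatial $E_0$-semigroups are restrictions of inner automorphism groups}, arXiv:math/0509323.

\bibitem{Skeide_two} M. Skeide, \emph{Existence of $E_0$-semigroups for Arveson systems: making two proofs into one}, arXiv:math/0605480.

\bibitem{Vasanth} R. Srinivasan, \emph{CCR and CAR flows over convex cones}, arXiv:1908.00188.

\bibitem{Tsirelson} B. Tsirelson, \emph{Non-isomorphic product systems}, Advances in quantum dynamics, Contemp. Math. 335, Amer. Math. Soc., 2003, 273--328.

\end{thebibliography}

\end{document}
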